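\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\hb}{\hat\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\En}{\mathbb E_n}
\newcommand{\sk}{\mathsf k}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

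\title[Collision times of many planar random walks]{Exact correction and collapse threshold for collision times of many planar random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the asymptotics of the joint moment generating function of the pairwise collision local times of $h$ simple random walks of length $N$ on $\mathbb Z^2$, for all subcritical couplings and for $h$ up to order $\log N$. For $h=o(\log N)$ we find the exact first correction to the product formula. In particular, when $h\sim c(\log N)^{1/3}$ the ratio to the product tends to $(4/3)^{c^3\hb^2/(1-\hb)}$. For $h\sim\alpha\log N$ we prove a formula of Gross--Pitaevskii type, valid up to a sharp threshold $\alpha_c$. Beyond $\alpha_c$ the logarithm of the generating function is a power of $N$, whose exponent we determine. The proofs use an entropy decomposition in place of the chaos expansion.
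\end{abstract}
\maketitle

\section{Introduction}

This paper measures how strongly the collision times of many planar random walks are correlated, from the scale at which correlations first appear to the scale at which they make the walks collapse onto each other.

Let $\mathbf S=(S^1,\dots,S^h)$ be independent simple random walks on $\mathbb Z^2$ started at $0$, with law $\sP$ and expectation $\sE$. Put $L=\log N$ and, for couplings $\hb_{ij}=\hb_{ji}\ge0$,
\[
\cM:=\sE\Big[\exp\Big(\sum_{i<j}\frac{\pi\hb_{ij}}{L}\sum_{n=1}^N\ind_{S^i_n=S^j_n}\Big)\Big].
\]
The case $h=2$ goes back to Erd\H os and Taylor \cite{ET}. For more walks the following is known.

\begin{theoremA}[Lygkonis--Zygouras \cite{LZ}]
For fixed $h$ and $\hb_{ij}<1$, $\cM\to\prod_{i<j}(1-\hb_{ij})^{-1}$.
\end{theoremA}

\begin{theoremB}[Cosco--Zeitouni \cite{CZ1,CZ2}, Cosco--Nakajima \cite{CN}]
Let $\hb_{ij}\equiv\hb\in(0,1)$, $h\to\infty$ and $\limsup\binom h2/L<(1-\hb)/\hb$. Then $\log\cM\sim\binom h2\log\frac1{1-\hb}$.
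\end{theoremB}

\begin{theoremC}[Liu \cite{Liu}]
There is $b_0<1/288$ such that, if all $\hb_{ij}$ lie in a fixed compact subset of $(0,b_0)$, the ratio $\cM\prod_{i<j}(1-\hb_{ij})$ tends to $1$ for $h=o(L^{1/3})$, and has lower limit larger than $1$ for $cL^{1/3}\le h=o(\sqrt{L/\log L})$.
\end{theoremC}

Theorem C needs small couplings and does not give the size of the deviation. Theorems B and C both stop at or before $h\asymp\sqrt L$. Our first result removes these three limitations. Define the running coupling
\[
\hb_{ij}(u):=\frac{\hb_{ij}}{1-\hb_{ij}u},\qquad 0\le u\le1 .
\]

\begin{theorem}[Exact correction]\label{thm:fine}
Fix $b<1$ and let $2\le h=o(L)$. Uniformly over $0\le\hb_{ij}\le b$,
\begin{equation}\label{eq:fine}
\log\cM=\sum_{i<j}\log\frac1{1-\hb_{ij}}+\frac{\log(4/3)}{L}\sum_{i=1}^h\int_0^1\Big(\sum_{j\ne i}\hb_{ij}(u)\Big)^2du+o\Big(\frac{h^3}L\Big)+O\Big(\frac{h^2\log L}L\Big).
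\end{equation}
\end{theorem}

The two errors are $o(1+h^3/L)$. So Theorem C holds on every compact subset of $(0,1)$, and the ratio diverges for $L^{1/3}\ll h\ll L$. In the critical window, for $\hb_{ij}\equiv\hb$,
\[
h\sim cL^{1/3}\qquad\Longrightarrow\qquad \cM\,(1-\hb)^{\binom h2}\longrightarrow\Big(\frac43\Big)^{c^3\hb^2/(1-\hb)} .
\]

When $h\asymp L$ the correction is as large as the main term. To describe this regime, set
\[
\cK(\varphi):=\frac14\int_{\mathbb R^2}\big(|\nabla\varphi|^2+|z|^2\varphi^2\big)-\frac12,\qquad
\Lambda(g):=\sup_{\|\varphi\|_2=1}\Big\{\pi g\int\varphi^4-\cK(\varphi)\Big\}.
\]
Let $g_*\approx0.4656$ be the largest constant in the Gagliardo--Nirenberg inequality $4\pi g_*\|\varphi\|_4^4\le\|\varphi\|_2^2\|\nabla\varphi\|_2^2$, see \cite{We}. Then $0\le\Lambda\le\frac12$ on $[0,g_*]$, and $\Lambda=\infty$ beyond $g_*$ by scaling.

We also need a lattice counterpart of $g_*$. A \emph{step law} is a finitely supported probability $\varpi$ on pairs $(x,x')$ of neighbouring sites, with $x$ of a fixed parity. Writing $\rho,\rho'$ for its marginals, put
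\begin{equation}\label{eq:C}
\psi:=\sqrt{\frac{\rho+\rho'}2},\qquad \cC(\varpi):=\sum_{x,x'}\varpi(x,x')\log\frac{4\varpi(x,x')}{\sqrt{\rho(x)\rho'(x')}} .
\end{equation}
Let $g_\circ$ be the largest $g\le g_*$ such that $\cC(\varpi)\ge\pi g\|\psi\|_4^4$ for all step laws, and let
\[
\alpha_c:=\hb^{-1}\min\{g_*(1-\hb),\,g_\circ\}.
\]

\begin{theorem}[Mean-field regime]\label{thm:mf}
Let $\hb_{ij}\equiv\hb\in(0,1)$ and $h/L\to\alpha\in(0,\alpha_c)$. Then
\[
\lim_{N\to\infty}\frac{\log\cM}{hL}=\int_0^1\Lambda\big(\alpha\hb(u)\big)\,du .
\]
\end{theorem}

\begin{theorem}[Collapse regime]\label{thm:col}
Let $\hb_{ij}\equiv\hb>0$ and $h/L\to\alpha\in(0,\infty)$. Then
\[
\lim_{N\to\infty}\frac{\log\log\cM}{L}=
\begin{cases}\big(1-\hb^{-1}+\alpha/g_*\big)_+,&\alpha\hb<g_\circ,\\ 1,&\alpha\hb>g_\circ.\end{cases}
\]
For $\hb<1$ and every $\alpha>\alpha_c$ there is $c>0$ with $\log\cM\ge N^c$ for large $N$.
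\end{theorem}

Thus $\alpha_c$ is the exact threshold for every $\hb<1$. We show in Section \ref{sec:entropy} that $g_\circ\ge1/(2\pi)$, so that $\alpha_c=g_*(1-\hb)/\hb$ when $\hb\ge2/3$. We expect that $g_\circ=g_*$, which would give this simpler expression for all $\hb<1$, but we have not proved it. Nothing below depends on it.

\subsection{Proof strategy}
For the upper bounds we start from the Gibbs variational principle. In Section \ref{sec:red} we reveal the steps of the walks in a random order. This splits the entropy into one-walk costs, each walk seeing the others as fixed scatterers. A resolvent inequality then resums repeated collisions up to a time scale $m$. The main point is to let $m$ depend on the scatterers, through a three-body statistic $W$ that the entropy controls. Section \ref{sec:fine} expands the result around the free walk, and Section \ref{sec:mf} compares it with $\Lambda$. For the lower bounds, in Section \ref{sec:lower}, we keep one colliding pair in each short block of time and tilt the walks independently. Section \ref{sec:col} deduces Theorem \ref{thm:col}.

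Several tools have well-known ancestors. The random-order chain rule is used as in \cite{Ra}, and freezing all particles but one goes back to \cite{LL}. Lemma \ref{lem:dyson} is an attractive analogue of Dyson's lemma in the form of \cite{LSS}, proved by a Birman--Schwinger argument. Lemma \ref{lem:hardy} is a path version of a many-particle Hardy inequality, cf.\ \cite{HLT}.

\subsection{Connection to directed polymers and the Bose gas}
Let $Z_N(x)$ be the normalised partition function of the directed polymer from $x$ in a standard Gaussian environment, at inverse temperature $\sqrt{\pi\hb/L}$. Then $\cM=\mathbb E[Z_N(0)^h]$, and starting the walks at $x_1,\dots,x_h$ gives $\mathbb E\prod_iZ_N(x_i)$.

The quantity $-\Lambda$ is, up to normalisation, the attractive Gross--Pitaevskii energy in a harmonic trap \cite{GS}. Junge and Visconti \cite{JV} derive this energy from Bose gases, for scalings just short of those in which the coupling is renormalised. Le Doussal \cite{LD} predicts the moment threshold $g_*(1-\hb)/\hb$ for the mollified stochastic heat equation, by a diagrammatic reduction to a variational problem. At $\hb=1$ and $\alpha<g_\circ$, Theorem \ref{thm:col} reads $\log\cM=(8.567\ldots)^{h+o(h)}$. This is the growth rate predicted for planar bosons by Hammer and Son \cite{HS}. For the gas with point interactions, Li and Wang \cite{LW} prove it up to a logarithm in the exponent, and a note in \cite{LD} reports a proof of the sharp rate, which we have not seen.

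\subsection{Notation}
Throughout, $a:=h/L$ is bounded, $N$ is large, and $c,C$ may depend on the bounds for $a$ and for the couplings. Put
\[
\theta_{ij}:=\frac{\pi\hb_{ij}}L,\qquad\theta_{ij}(n):=\frac\pi L\,\hb_{ij}\Big(\frac{\log n}L\Big),\qquad\Theta_i(n):=\sum_{j\ne i}\theta_{ij}(n),\qquad V(\mathbf x):=\sum_{i<j}\theta_{ij}\ind_{x_i=x_j}.
\]
Unlabelled norms are $\ell^2$ norms, and $K[\psi]:=\la\psi,K\psi\ra$. A single walk $S$ has transition operator $P$ and marginals $p_n$. We use freely that $p_n(x)\le\frac C{n+1}e^{-c|x|^2/(n+1)}$ and that, for $x$ of the parity of $n$,
\begin{equation}\label{eq:llt}
p_n(x)=\frac2{\pi n}e^{-|x|^2/n}+O(n^{-2}),\qquad p_n(x)=\frac2{\pi n}e^{-|x|^2/n+O(1/n+|x|^4/n^3)}\quad(|x|\le n/2).
\end{equation}
Comparing sums with integrals,
\begin{equation}\label{eq:sums}
\sum_{n\le N}\frac{\theta_{ij}(n)}{\pi n}=\log\frac1{1-\hb_{ij}}+O(L^{-1}),\qquad
\sum_{n\le N}\frac{\Theta_i(n)^2}{\pi^2n}=\frac1L\int_0^1\Big(\sum_{j\ne i}\hb_{ij}(u)\Big)^2du+O(a^2).
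\end{equation}
The constant $4/3$ comes from the following identity. If $\xi,\xi'$ are standard planar Gaussian vectors with correlation $r$, then $\mathbb E\,e^{-(|\xi|^2+|\xi'|^2)/2}=1/(4-r^2)$, so
\begin{equation}\label{eq:gauss}
\Cov\Big(\frac2\pi e^{-|\xi|^2/2},\frac2\pi e^{-|\xi'|^2/2}\Big)=\frac1{\pi^2}\,\frac{r^2}{4-r^2},\qquad\int_0^1\frac{r^2}{4-r^2}\,\frac{dr}r=\frac12\log\frac43 .
\end{equation}

\section{Reduction to a single walk}\label{sec:red}

For a law $Q$ of the $h$ paths, let $H(Q)$ be its relative entropy with respect to $\sP$, and let $\cV(Q):=\sum_{n=1}^NE_QV(\mathbf S_n)$. Then
\[
\log\cM=\max_Q\{\cV(Q)-H(Q)\}.
\]
In this section we express both terms through one walk at a time.

\subsection{Splitting the entropy}\label{sec:entropy}
Fix $Q$ and $1\le n\le N$, and write $X=\mathbf S_{n-1}$, $Y=\mathbf S_n$. Draw $t$ uniformly in $(0,1)$. Using independent coins, set $y_j=Y_j$ with probability $t$ and $y_j=X_j$ otherwise. We write $\En$ for the expectation over the paths, $t$ and the coins.

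Let $y^i:=(y_j)_{j\ne i}$, let $\varpi_i$ be the conditional law of $(X_i,Y_i)$ given $y^i$, and let $\psi_i$ be the corresponding unit vector \eqref{eq:C}. The parity of $y_j$ reveals its coin, so conditioning also on $t$ does not change $\varpi_i$. Hence
\begin{equation}\label{eq:w}
\text{given $y^i$ and $t$, the law of $y_i$ is }w\psi_i^2,
\end{equation}
where $w=2(1-t)$ on sites of the parity of $n-1$ and $w=2t$ on the others.

Given functions $q_n$, positive on the support of $p_n$, define
\[
\cC^q_n(\varpi):=\cC(\varpi)+\frac12\sum\varpi(x,x')\log\frac{q_n(x')}{q_{n-1}(x)} .
\]

\begin{lemma}\label{lem:split}
Put $\cP_i:=\sum_{j\ne i}\theta_{ij}\psi_i(y_j)^2$. If $q_0(0)=1$ and $\sum_xq_N(x)\le1$, then
\[
\cV(Q)\le\sum_{n,i}\En\cP_i,\qquad\sum_{n,i}\En\cC^q_n(\varpi_i)\le H(Q),\qquad\sum_{n,i}\En\cC(\varpi_i)\le H(Q)+ChL .
\]
\end{lemma}

\begin{proof}
We have $\En\psi_i(y_j)^2=\frac12\En(\ind_{X_i=y_j}+\ind_{Y_i=y_j})$. By parity, $\sum_i\En\cP_i=\frac12E_Q[V(X)+V(Y)]$. Since $V(\mathbf S_N)\le V(\mathbf S_0)$, the first claim follows.

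Let $\Ent$ denote Shannon entropy. Give the walks independent uniform marks, and replace $X_i$ by $Y_i$ in the order of the marks. At the turn of $i$ the other walks are in the configuration $y^i$, with $t$ the mark of $i$. For each order, the chain rule and a telescoping sum give
\[
\Ent(Y|X)\le\sum_i\Ent(Y_i|X_i,y^i),\qquad\Ent(Y)-\Ent(X)=\sum_i\big[\Ent(Y_i|y^i)-\Ent(X_i|y^i)\big].
\]
The mean of $\cC(\varpi_i)$ is $\log4-\Ent(Y_i|X_i,y^i)+\frac12[\Ent(Y_i|y^i)-\Ent(X_i|y^i)]$. Therefore
\[
\sum_i\En\cC(\varpi_i)\le h\log4-\Ent(Y|X)+\tfrac12[\Ent(Y)-\Ent(X)].
\]
The sum over $n$ is at most $H(Q)+\frac12\Ent(\mathbf S_N)$, which gives the third claim. The second follows because the added terms telescope and $\Ent(\mathbf S_N)\le-\sum_iE_Q\log q_N(S^i_N)$.
\end{proof}

By Jensen's inequality and $-\log s\ge1-s$,
\begin{equation}\label{eq:jensen}
\cC^q_n(\varpi)\ge1-\frac14\sum_{x\sim x'}\sqrt{\rho(x)\rho'(x')}\,\sqrt{q_{n-1}(x)/q_n(x')} .
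\end{equation}
Let $\sk_n$ be the symmetric matrix on the support of $p_{n-1}+p_n$ with entries $\frac14\sqrt{p_{n-1}(x)/p_n(x')}$ for neighbours $x,x'$ of parities $n-1,n$. Put $K_n:=1-\sk_n$ and $K_\infty:=1-P$. The choices $q=p$ and $q\equiv1$ in \eqref{eq:jensen} give
\begin{equation}\label{eq:CK}
\cC_n^p(\varpi)\ge K_n[\psi],\qquad\cC(\varpi)\ge K_\infty[\psi].
\end{equation}

Let $\nabla_1,\nabla_2$ be the discrete derivatives. Then $\sum_{x_2}\max_{x_1}\psi^2\le\frac12\|\nabla_1(\psi^2)\|_1\le\|\nabla_1\psi\|$, and likewise in the other direction. So $\|\psi\|_4^4\le\|\nabla_1\psi\|\|\nabla_2\psi\|\le2K_\infty[\psi]$, and \eqref{eq:CK} gives $g_\circ\ge1/(2\pi)$.

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:K}
\textup{(i)} The unit vector $\omega:=\sqrt{(p_{n-1}+p_n)/2}$ satisfies $K_n\omega=0$, and $K_n\ge\frac1{2n}$ on $\omega^\perp$.

\textup{(ii)} Let $K\in\{K_n,K_\infty\}$, $0<m\le n/4$ and $R:=(1+mK)^{-1}$. Then $R$ has nonnegative entries and, with $d:=1+|x-x'|^2$,
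\[
mR(x,x)\le\frac{\log n}\pi+C,\qquad mR(x,x')\le C\log\Big(1+\frac md\Big),\qquad R^2(x,x')\le\frac C{m+d}.
\]
In particular $\|Rf\|_\infty^2\le C\|f\|^2/m$.

\textup{(iii)} There are numbers $\lambda_n\to\log\frac43$ such that $\la w\omega^3,f\ra\le\frac1{2\pi}\sqrt{\lambda_nK_n[f]/n}$ for all $f\perp\omega$ and all $t$.
\end{lemma}

\subsection{Multibody clusters}
For a finite family of points $y=(y_j)$, put $d_{jk}:=1+|y_j-y_k|^2$ and
\[
W(y):=\frac1{L^3}\sum_{j<k<l}\frac1{d_{jk}+d_{jl}+d_{kl}}+\frac1{L^5}\sum_{j<k}\frac1{d_{jk}},\qquad b_j:=\sum_{k\ne j}\log\Big(1+\frac m{d_{jk}}\Big).
\]
Moving every point by at most one step changes $W$ by a factor of at most $6$. Moreover
\begin{equation}\label{eq:remove}
W(y^i)\le W(y),\qquad\sum_i\big(W(y)-W(y^i)\big)\le3W(y).
\end{equation}

\begin{lemma}\label{lem:cluster}
If $mW\le1$, then $b_j\le C\log L+CL(mW)^{1/3}$ for all $j$.
\end{lemma}

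\begin{proof}
Order the numbers $d_{jk}$, $k\neq j$, as $d_{(1)}\le d_{(2)}\le\cdots$. The pair term gives $1/d_{(1)}\le L^5W$. For $r\ge2$, the point $y_j$ and its $r$ nearest neighbours form $\binom{r+1}3$ triples with denominators at most $6d_{(r)}$. So $1/d_{(r)}\le CL^3W/r^3$. Now use $\sum_{r\ge1}\log(1+s/r^3)\le Cs^{1/3}$.
\end{proof}

\begin{lemma}\label{lem:hardy}
For every $Q$, $\ \sum_n\En W(y)\le Ca^3\big(H(Q)/h+L\big)$.
\end{lemma}

\begin{proof}
For three free walks let $s_n:=A+\sum_{j<k}|S^j_n-S^k_n|^2$. Given the past, the increment of $s_n$ is $O(\sqrt{s_n})$, has mean $6$, and has second moment at most $6s_n+O(\sqrt{s_n})$. For a large constant $A$, Taylor's formula gives
\[
\sE\big[s_{n+1}^{-1/2}\,\big|\,\mathbf S_n\big]\le s_n^{-1/2}\Big(1-\frac3{s_n}+\frac9{4s_n}+O(s_n^{-3/2})\Big)\le s_n^{-1/2}e^{-1/(2s_n)} .
\]
As $s_N\le CN^2$, this yields $\sE\exp\sum_{n<N}\frac1{2s_n}\le CN$.

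For two free walks, $\sum_{n<N}(1+|S^1_n-S^2_n|^2)^{-1}$ has mean at most $CL^2$ from any starting points. By Khasminskii's lemma, $cL^{-2}$ times this sum has exponential moment at most $2$.

Let $Q_J$ be the marginal of $Q$ on the walks in $J$. By the entropy inequality, a triple $J$ contributes at most $CL^{-3}(H(Q_J)+L)$ to $\sum_{n<N}E_QW(\mathbf S_n)$, and a pair $J$ at most $CL^{-3}(H(Q_J)+1)$. Shearer's inequality $\sum_{|J|=r}H(Q_J)\le\binom{h-1}{r-1}H(Q)$ and $W(y)\le6W(X)$ finish the proof.
\end{proof}

\subsection{Resummation of repeated collisions}

\begin{lemma}\label{lem:dyson}
Let $K,m,R$ be as in Lemma \ref{lem:K}(ii) and $r\in\{1,2\}$. For points $y_j$ put $\Gamma_j:=\frac1\pi\log n+C_0(1+b_j)$, with $C_0$ a large absolute constant. If $0\le\vartheta_j<1/\Gamma_j$, then for every $\psi$
\[
\sum_j\vartheta_j\psi(y_j)^2-K[\psi]\le\sum_j\frac{\vartheta_j}{1-\vartheta_j\Gamma_j}(R^r\psi)(y_j)^2-\la\psi,KR^r\psi\ra .
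\]
\end{lemma}

\begin{proof}
By continuity we may assume $\vartheta_j>0$. Let $G:=m(R+\dots+R^r)$, so that $1-R^r=KG$. By Lemma \ref{lem:K}(ii), $\sum_kG(y_j,y_k)\le\Gamma_j$. Put $c_j:=\vartheta_j\psi(y_j)$ and $f:=\sum_jc_j\delta_{y_j}$. Then
\[
\sum_j\vartheta_j\psi(y_j)^2=2\la f,R^r\psi\ra+2\la f,GK\psi\ra-\sum_jc_j^2/\vartheta_j .
\]
Since $G$ is positive semidefinite and has nonnegative entries,
\[
2\la f,GK\psi\ra\le\la f,Gf\ra+\la\psi,K^2G\psi\ra\le\sum_j\Gamma_jc_j^2+K[\psi]-\la\psi,KR^r\psi\ra .
\]
It remains to bound each $2c_j(R^r\psi)(y_j)-(\vartheta_j^{-1}-\Gamma_j)c_j^2$ by its maximum over $c_j$.
\end{proof}

\section{An upper bound for the correction}\label{sec:fine}

In this section we prove the upper bound in Theorem \ref{thm:fine}. Let $Q$ be the maximiser, and write $H=H(Q)$, $\cV=\cV(Q)$ and $K=K_n$. By Lemma \ref{lem:split} and \eqref{eq:CK},
\begin{equation}\label{eq:start}
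\log\cM\le\sum_{n,i}\En\big(\cP_i-K[\psi_i]\big),\qquad\sum_{n,i}\En K[\psi_i]\le H .
\end{equation}
We apply Lemma \ref{lem:dyson} twice with $r=1$ and the points $y^i$. Here $W$ stands for $W(y^i)$.

\subsection{Preliminary estimate}
Fix $\kappa\in(1,1/b)$. By Lemma \ref{lem:cluster} there is a constant $\eta\in(0,\frac12)$ such that $mW\le\eta^3$ implies $\kappa\theta_{ij}\Gamma_j\le(1+\kappa b)/2<1$. The choice $m=\eta^3/(W+1/n)$ and $\|R\psi_i\|_\infty^2\le C/m$ give
\begin{equation}\label{eq:crude}
\kappa\cP_i-K[\psi_i]\le Ca(W+1/n).
\end{equation}
Summing and using Lemma \ref{lem:hardy}, we get $\kappa\cV-H\le Ch^2+Ca^4H$. Since $\cV-H=\log\cM\ge0$ and $a\to0$,
\begin{equation}\label{eq:apriori}
H\le Ch^2,\qquad\sum_n\En W\le Ca^3L .
\end{equation}

\subsection{Expansion around the free walk}
Fix a small $\eps>0$ and take $m=\eps n$. Put
\[
\phi_i:=R\psi_i,\qquad\Delta_i:=\psi_i-\omega,\qquad T_i:=\la\psi_i,KR\psi_i\ra=K[\phi_i]+m^{-1}\|\psi_i-\phi_i\|^2 .
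\]
Then $\phi_i=\omega+R\Delta_i$ and $T_i\le\min\{K[\psi_i],1/m\}$. Let $\perp$ denote the projection onto $\omega^\perp$. Since $\psi_i\ge0$, we have $\|\Delta_i\|^2\le2\|\psi_i^\perp\|^2$. Lemma \ref{lem:K} then gives
\begin{equation}\label{eq:Delta}
\|\Delta_i\|^2\le6nT_i,\qquad\|R\Delta_i\|_\infty^2\le C_\eps T_i,\qquad\|\phi_i\|_\infty^2\le C/n+C_\eps T_i .
\end{equation}

We claim that
\begin{equation}\label{eq:expand}
\cP_i-K[\psi_i]\le\sum_{j\ne i}\theta_{ij}(n)\big(\omega^2+2\omega R\Delta_i\big)(y_j)-(1-C_\eps a)T_i+\mathcal R_i,
\end{equation}
where
\[
\mathcal R_i:=\frac{Ca\log L}{nL}+C\eps^{1/3}\Big(\frac{a^2}n+\frac Wa\Big)+CW .
\]
By \eqref{eq:Delta}, it suffices to prove this with $\phi_i^2$ in place of $\omega^2+2\omega R\Delta_i$. If $mW>\eta^3$, both $T_i$ and the right side of \eqref{eq:crude} are at most $CW$, and we are done. If $mW\le\eta^3$, we use Lemma \ref{lem:dyson} with
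\[
\frac{\theta_{ij}}{1-\theta_{ij}\Gamma_j}\le\theta_{ij}(n)+\frac{C(1+b_j)}{L^2}.
\]
By Lemma \ref{lem:cluster} and \eqref{eq:Delta}, the last term contributes at most
\[
\frac{Ca}n\Big(\frac{\log L}L+(\eps nW)^{1/3}\Big)+C_\eps aT_i .
\]
The inequality $as^{1/3}\le a^2+s/a$ now gives \eqref{eq:expand}. By \eqref{eq:apriori},
\begin{equation}\label{eq:rem}
\sum_{n,i}\En\mathcal R_i\le C\frac{h^2\log L}L+C(\eps^{1/3}+a)\frac{h^3}L .
\end{equation}

By \eqref{eq:w} and \eqref{eq:Delta}, the term $\omega^2$ in \eqref{eq:expand} satisfies
\begin{equation}\label{eq:zero}
\sum_i\sum_{j\ne i}\theta_{ij}(n)\En\omega(y_j)^2\le\sum_j\Theta_j(n)\,\En\big[\|\omega\|_4^4+2\la w\omega^3,\Delta_j\ra+CT_j\big],
\end{equation}
and $\|\omega\|_4^4=\frac14(p_{2n-2}(0)+p_{2n}(0))=\frac1{2\pi n}+O(n^{-2})$.

For the other term put $Z(x):=R(\omega(x)\delta_x-w\omega^3)$ and $\Xi_i:=\sum_{j\ne i}\theta_{ij}(n)Z(y_j)$. Then
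\begin{equation}\label{eq:one}
\begin{split}
2\sum_{j\ne i}\theta_{ij}(n)(\omega R\Delta_i)(y_j)&=2\Theta_i(n)\la w\omega^3,R\Delta_i\ra+2\la\Delta_i,\Xi_i\ra\\
&\le2\Theta_i(n)\la w\omega^3,R\Delta_i\ra+\eps T_i+C_\eps n\|\Xi_i\|^2 .
\end{split}
\end{equation}
We have $\|Z(x)\|\le C_\eps/n$ and $\sum_x(w\omega^2)(x)Z(x)=0$. By \eqref{eq:w}, the conditional mean of $Z(y_j)$ given $y^j$ and $t$ therefore has norm at most $C_\eps\|\Delta_j\|/n$. Expanding the square,
\[
\En\|\Xi_i\|^2\le\frac{C_\eps h}{n^2L^2}\Big(1+\sum_j\En\|\Delta_j\|\Big).
\]
By Cauchy--Schwarz, \eqref{eq:start}, \eqref{eq:apriori} and \eqref{eq:Delta}, $\sum_{n,j}n^{-1}\En\|\Delta_j\|\le C\sqrt{hLH}\le ChL\sqrt a$. Hence
\begin{equation}\label{eq:Xi}
\sum_{n,i}n\,\En\|\Xi_i\|^2\le C_\eps\big(h^2/L+\sqrt a\,h^3/L\big).
\end{equation}

\subsection{Summation}
The linear terms in \eqref{eq:zero} and \eqref{eq:one} involve
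\[
\Delta_i+R\Delta_i=2\phi_i^\perp-\|\Delta_i\|^2\omega+(\psi_i-\phi_i).
\]
Against $w\omega^3$, the middle term is nonpositive and the last is at most $Cn^{-1}\sqrt{mT_i}$. Lemma \ref{lem:K}(iii) bounds the first. For large $N$ we have $C_\eps a\le\eps$, so it remains to note that
\begin{align*}
2\Theta_i(n)\la w\omega^3,\Delta_i+R\Delta_i\ra-(1-3\eps)T_i
&\le\frac{2\Theta_i(n)}\pi\big(\sqrt{\lambda_n}+C\sqrt\eps\big)\sqrt{\frac{T_i}n}-(1-3\eps)T_i\\
&\le(\lambda_n+C\sqrt\eps)\frac{\Theta_i(n)^2}{\pi^2n}.
\end{align*}
Inserting \eqref{eq:expand}--\eqref{eq:Xi} into \eqref{eq:start}, we obtain for large $N$
\[
\log\cM\le\sum_{n,i}\Big(\frac{\Theta_i(n)}{2\pi n}+\lambda_n\frac{\Theta_i(n)^2}{\pi^2n}\Big)+C\eps^{1/3}\frac{h^3}L+C\frac{h^2\log L}L .
\]
As $\eps$ is arbitrary, \eqref{eq:sums} gives the upper bound in \eqref{eq:fine}. \qed

\section{An upper bound in the mean-field regime}\label{sec:mf}

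In this section we work under the assumptions of Theorem \ref{thm:mf}, with $K=K_\infty$, $\theta=\theta_{ij}$ and $\theta(n)=\theta_{ij}(n)$.

\subsection{Preliminary reduction}
For $D\ge2$, let $\Lambda_D\ge\Lambda$ be defined as $\Lambda$, with $|z|^2/4$ replaced by the bounded Lipschitz function $v_D(z):=\frac14|z|^2/(1+|z|^2/D)$. On $[0,g_*)$ both functions are finite, convex and nondecreasing, hence continuous. Moreover $\Lambda_D\downarrow\Lambda$ there as $D\to\infty$. Indeed, almost maximisers have bounded $\|\nabla\varphi\|^2+\int v_D\varphi^2$, so they converge in $L^2\cap L^4$ along a subsequence, and the other terms are lower semicontinuous.

\begin{proposition}\label{prop:mf}
Fix $D\ge2$ and $\eps>0$. For large $N$ and all $Q$,
\[
\cV(Q)-H(Q)\le hL\int_0^1\Lambda_D(\alpha\hb(u))\,du+\eps\big(\cV(Q)+H(Q)+hL\big).
\]
\end{proposition}

Apply this to the coupling $\kappa\hb$ with $\kappa=\frac{1+\eps}{1-\eps}$, which is allowed for small $\eps$. It bounds $(1+\eps)\log\cM/(hL)$ by $\eps$ plus the integral for that coupling. Letting $\eps\to0$ and $D\to\infty$ gives the upper bound in Theorem \ref{thm:mf}. The rest of the section proves the proposition. Constants may now depend on $D$.

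Take $q_0=1$ and $q_n(x)=\frac cn(1+\frac{|x|^2}{Dn})^{-D}$, with $c$ so small that $\sum_xq_n(x)\le1$ for $n\geq1$.

\begin{lemma}\label{lem:trap}
We have $|\cC_n^q-\cC|\le Cn^{-1/2}$ and, for $n\ge2$,
\[
\cC^q_n(\varpi)\ge(1-Cn^{-1/2})K[\psi]+\frac1n\Big\la\psi^2,v_D\Big(\frac\cdot{\sqrt n}\Big)-\frac12\Big\ra-Cn^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\chi:=\frac12\log q$, viewed as a smooth function of $(n,x)$. Its derivatives satisfy $\partial_n^k\nabla^l\chi=O(n^{-k-l/2})$ uniformly in $x$. So $\sigma:=\chi_n(x')-\chi_{n-1}(x)=O(n^{-1/2})$, which is the first claim. The right side of \eqref{eq:jensen} equals
\[
\frac18\sum_{x\sim x'}\big(\sqrt{\rho(x)}-\sqrt{\rho'(x')}\big)^2e^{-\sigma}+\frac18\sum_{x\sim x'}\big(\rho(x)+\rho'(x')\big)(1-e^{-\sigma}).
\]
The first sum is at least $(1-Cn^{-1/2})K[\psi]$. The average of $1-e^{-\sigma}$ over the four edges at a site is $\partial_n\chi-\frac14|\nabla\chi|^2\pm\frac14\Delta\chi+O(n^{-3/2})$, with opposite signs at $x$ and at $x'$. The Laplacians cancel up to $O(n^{-3/2})$, because $\varpi$ couples $\rho$ and $\rho'$ at distance one. Finally, with $z=x/\sqrt n$,
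\[
n\Big(\partial_n\chi-\frac14|\nabla\chi|^2\Big)=\frac{|z|^2}{2(1+|z|^2/D)}-\frac{|z|^2}{4(1+|z|^2/D)^2}-\frac12\ge v_D(z)-\frac12 .\qedhere
\]
\end{proof}

By Lemma \ref{lem:split} we must bound $\sum_{n,i}\En(\cP_i-\cC^q_n(\varpi_i))$. Each term is at most $C$, so we may discard the times $n<\sqrt L$. Put $W_n:=W+1/n$ and introduce small parameters $\eta,\delta$. We call a quantity \emph{negligible} if, after applying $\En$ and averaging over $i$, it is at most $\eps'$ times the same average of
\[
K[\psi_i]+W_n(y)+\big(V(X)+V(Y)\big)/h .
\]
Here $\eps'$ does not depend on $n$ or $Q$, and tends to $0$ when $N\to\infty$, then $\delta\to0$, then $\eta\to0$. By Lemmas \ref{lem:split} and \ref{lem:hardy} and \eqref{eq:CK}, negligible terms add up to at most $C\eps'(\cV(Q)+H(Q)+hL)$.

Let $\zeta(v)$ equal $0$ for $v\le\delta^2$ and $1$ for $v\ge\delta$, and be affine in $\log v$ in between. We split each term with the weights $1-\zeta_i$ and $\zeta_i$, where $\zeta_i:=\zeta(W_n(y^i))$.

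\subsection{Dilute configurations}
Suppose $\zeta_i<1$, and drop the index $i$ from $\psi_i$. Put
\[
m:=\frac{\eta^3}{W_n(y^i)}\in\Big[\frac{\eta^3}\delta,\eta^3n\Big],\qquad\phi:=R\psi,\qquad\nu_i:=\frac1h\sum_{j\ne i}\delta_{y_j},\qquad U:=R^2\nu_i .
\]
Note that $m^{-3/2}\le\eta^{-9/2}\sqrt\delta\,W_n(y)$ is negligible. The operator $R$ is Markov, so $(R^2\psi)^2\le R^2(\psi^2)$. Lemmas \ref{lem:cluster} and \ref{lem:dyson} with $r=2$ therefore give
\begin{equation}\label{eq:soft}
\cP_i-K[\psi]\le\bar\Theta\la\psi^2,U\ra-K[\phi],\qquad\bar\Theta:=(1+C\eta)h\theta(n).
\end{equation}

We need two bounds on $U$. If $y_j$ is the point of $y^i$ nearest to $x$, then $|y_j-y_k|\le2|x-y_k|$ for all $k\neq i$. So Lemmas \ref{lem:K}(ii) and \ref{lem:cluster} give $U(x)\le C(1+b_j)/(hm)\le C\eta/m$. Next, the Fourier symbol of $K$ is comparable to $|k|^2$ on $[-\pi,\pi]^2$, and Fourier inversion gives
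\begin{equation}\label{eq:fourier}
\big|R^2(0,x)-R^2(0,x')\big|\le Cm^{-3/2}\quad(x\sim x'),\qquad\Big|\frac{\partial R^2(0,x)}{\partial(1/m)}\Big|\le C .
\end{equation}
In particular $|\la(w-1)\psi^2,U\ra|\le|\la\rho-\rho',U\ra|\le Cm^{-3/2}$.

Let $B_i:=\la\nu_i,U\ra-U(y_i)$, and let $\bar B_i$ be its conditional mean given $y^i$ and $t$. By \eqref{eq:w} and $\|U\|^2\le\la\nu_i,U\ra$,
\[
\la\psi^2,U\ra\le2\la\psi^2,U\ra-\|U\|^2+\bar B_i+Cm^{-3/2}.
\]
Now use $\psi^2\le(1+\sqrt\eta)\phi^2+2\eta^{-1/2}(\psi-\phi)^2$ and $\|\psi-\phi\|^2\le mK[\psi]$. Completing the square in $U$,
\begin{equation}\label{eq:quartic}
\la\psi^2,U\ra\le(1+\sqrt\eta)^2\|\phi\|_4^4+C\sqrt\eta\,K[\psi]+\bar B_i+Cm^{-3/2}.
\end{equation}

Let $F$ be the piecewise affine interpolation of $\phi$, each unit square being cut along a diagonal. Then $\|F\|_2\le1$ and $\int|\nabla F|^2=4K[\phi]\le4/m$. Also $\|F\|_\infty\le Cm^{-1/2}$, and $F$ is within $Cm^{-1/2}$ in $L^2$ of the piecewise constant extension of $\phi$. Hence $\|\phi\|_4^4=\int F^4+O(m^{-3/2})$. Replacing $\psi^2$ by $F^2$ in the potential term of Lemma \ref{lem:trap} costs at most
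\[
\frac Cn\Big(m^{-1/2}+\sqrt{mK[\psi]}\Big)\le Cm^{-3/2}+C\eta^{3/2}\big(K[\psi]+1/n\big),
\]
which is negligible. Since $\|F\|_2\le1$ and $\Lambda_D\ge0$, rescaling by $\sqrt n$ and normalising give, for $g\ge0$,
\[
\pi g\int F^4-\frac14\int|\nabla F|^2-\frac1n\int\Big(v_D\Big(\frac\cdot{\sqrt n}\Big)-\frac12\Big)F^2\le\frac{\Lambda_D(g)}n .
\]
We combine this with \eqref{eq:soft}, \eqref{eq:quartic} and Lemma \ref{lem:trap}. As $\alpha\hb(1)<g_*$, the continuity of $\Lambda_D$ gives
\begin{equation}\label{eq:dilute}
(1-\zeta_i)\big(\cP_i-\cC^q_n(\varpi_i)\big)\le\frac1n\Lambda_D\Big(\alpha\hb\Big(\frac{\log n}L\Big)\Big)+\bar\Theta(1-\zeta_i)\bar B_i+\text{negligible}.
\end{equation}

It remains to see that $(1-\zeta_i)B_i$ is negligible. Let $J_v(x):=(1-\zeta(v))R^2(0,x)$, where $m=\eta^3/v$. Then $0\le J_v\le C_\eta v$, and $|\partial_vJ_v|\le C_\eta$ by \eqref{eq:fourier}. With $v_i=W_n(y^i)$,
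\[
(1-\zeta_i)B_i=\frac1{h^2}\sum_{j,k\ne i}J_{v_i}(y_j-y_k)-\frac1h\sum_{j\ne i}J_{v_i}(y_i-y_j).
\]
If we replace each $v_i$ by $W_n(y)$ and let $j,k$ take the value $i$, the sum over $i$ vanishes. By \eqref{eq:remove}, these changes cost at most $C_\eta W_n(y)$ in total. So the average over $i$ is at most $C_\eta W_n(y)/h$, as required.

\subsection{Dense configurations}
We show that $\zeta_i(\cP_i-\cC_n^q(\varpi_i))$ is negligible. Write $\zeta_0:=\zeta(W_n(y))$. Then $\zeta_i\le\zeta_0\le6\delta^{-2}W_n(X)$, and $\zeta_0-\zeta_i$ is negligible by \eqref{eq:remove}. Let $\mu:=\frac1{2h}\sum_j(\delta_{X_j}+\delta_{Y_j})$, and let $\approx$ denote equality up to terms of negligible absolute value.

Put $A_i:=\frac\theta2\sum_{j\ne i}(\ind_{X_i=y_j}+\ind_{Y_i=y_j})\le C$, so that $\En\zeta_i\cP_i=\En\zeta_iA_i$. The sum $\sum_iA_i$ is at most $V(X)+V(Y)$, and its mean over $t$ and the coins is half of that. Also $|\zeta_0-\zeta(W_n(X))|\le C/\log(1/\delta)$. So we may replace $\zeta_i$ by $\zeta_0$, then by $\zeta(W_n(X))$, take this mean, and return to $\zeta_0$. This gives
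\begin{equation}\label{eq:dense}
\frac1h\sum_i\En\zeta_i\cP_i\approx\frac1{2h}\En\zeta_0\big(V(X)+V(Y)\big)\le h\theta\,\En\zeta_0\|\mu\|^2 .
\end{equation}

Given $X,Y,t$, the coins are independent, so $\|\nu_i/w-\mu\|^2$ has conditional mean at most $C/(ht(1-t))$. Integrating the square root over $t$, the conditional mean of $\|\nu_i/w-\mu\|$ given $X,Y$ is at most $Ch^{-1/2}$. As $\nu_i/w$ is a function of $y^i$ and $t$,
\begin{align*}
\En\zeta_0\|\mu\|^2=\frac1h\sum_i\En\zeta_0\frac{\mu(X_i)+\mu(Y_i)}2
&\approx\frac1h\sum_i\En\zeta_i\la\nu_i/w,\psi_i^2\ra\approx\frac1h\sum_i\En\zeta_i\la\mu,\psi_i^2\ra\\
&\le\frac12\En\zeta_0\|\mu\|^2+\frac1{2h}\sum_i\En\zeta_i\|\psi_i\|_4^4 .
\end{align*}
Hence \eqref{eq:dense} is at most the average of $h\theta\,\En\zeta_i\|\psi_i\|_4^4$, up to negligible terms. Since $\alpha\hb<g_\circ$, we have $h\theta\|\psi_i\|_4^4\le\cC(\varpi_i)$. Finally, $\zeta_i|\cC^q_n-\cC|\le Cn^{-1/2}\zeta_i$ is negligible. Together with \eqref{eq:dilute}, summed over $n$ and $i$, this proves Proposition \ref{prop:mf}. \qed

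\section{Lower bounds}\label{sec:lower}

We first prove a general lower bound in terms of independently tilted walks, and then choose the tilts. In this section $\hb_{ij}\le b<1$.

\subsection{A change of measure}

\begin{proposition}\label{prop:lower}
Suppose that $|U^i_n(x)|\le A/n$ and $|U^i_n(x)-U^i_n(x')|\le A|x-x'|n^{-3/2}$ on sites of the parity of $n$. Let $Q_i$ be the law of one walk tilted by $e^{F_i}$, where $F_i:=\sum_{n=1}^NU_n^i(S_n)$, and let $\rho^i_n$ be its marginals. Then
\[
\log\cM\ge\sum_{n=1}^N\sum_{i<j}\theta_{ij}(n)\la\rho^i_n,\rho^j_n\ra-\sum_iH(Q_i)-C_A\frac{h^2\log L}L,\qquad\|\rho^i_n\|_\infty\le\frac{C_A}n .
\]
\end{proposition}

\begin{proof}
Translating the path shows that $x\mapsto\log\sE[\exp\sum_{n>s}U^i_n(S_n)\,|\,S_s=x]$ is $Cs^{-1/2}$-Lipschitz. So for $s<s'\le2s$, given the past, the $Q_i$-law of the steps in $(s,s']$ has density at most
\begin{equation}\label{eq:density}
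C\exp\big(C|S_{s'}-S_s|/\sqrt s\big)
\end{equation}
with respect to the free law. With the Gaussian bound on $p_{s'-s}$, this gives $\rho^i_n\le C/n$.

Starting from time $\lceil L^{30}\rceil$, cut time into consecutive blocks $(\tau,\tau+\ell]$ with $\ell=\lfloor\tau L^{-3}\rfloor$, as long as they fit below $N$. Then $\sum\ell/\tau\le CL$. Let $\cG$ be generated by the positions at the endpoints of the blocks. For a block and a pair $e=\{i,j\}$, put
\[
u_e:=\sE\Big[\exp\Big(\theta_e\sum_{\tau<n\le\tau+\ell}\ind_{S_n^i=S_n^j}\Big)-1\,\Big|\,\cG\Big].
\]
The blocks are independent given $\cG$, and $\prod(1+x_e)\ge1+\sum x_e$ for $x_e\geq0$. With $Q=\bigotimes Q_i$, the entropy inequality gives
\begin{equation}\label{eq:blocks}
\log\cM\ge\sum_{\rm blocks}E_Q\log\Big(1+\sum_eu_e\Big)-\sum_iH(Q_i).
\end{equation}

Fix a block. Let $I$ be the set of its times at distance at least $\ell/L$ from both ends. Let $\mathcal B_i$ be the event that $S^i$ stays within $L\sqrt\ell$ of $S^i_\tau$ during the block. Define
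\[
\bar u_e:=\theta_e(\tau)\sum_{s\in I}\sP\big(S^i_s=S^j_s,\ \mathcal B_i\cap\mathcal B_j\,\big|\,\cG\big).
\]
We claim that
\begin{equation}\label{eq:ubar}
u_e\ge\Big(1-\frac{C\log L}L\Big)\bar u_e,\qquad\bar u_e\le\frac{C\log L}L .
\end{equation}
The second bound holds because $\sP(S^i_s=z,\mathcal B_i\,|\,\cG)\le C\ell/((s-\tau)(\tau+\ell-s))$ by \eqref{eq:llt}.

For the first, expand the exponential over nonempty sets of collision times, each time having weight $e^{\theta_e}-1\ge\theta_e$. Keep the terms whose first collision is at some $(s,z)$ with $s\in I$ and $z$ compatible with $\mathcal B_i\cap\mathcal B_j$. Allow at most $L$ further collisions, each after a gap $d\le\ell L^{-12}$ and with a displacement at most $L\sqrt d$. In total they last at most $\ell L^{-11}$ and move at most $\sqrt\ell L^{-4}$. The remaining time is at least $\ell/L$ and the distance from $z$ to either endpoint is at most $2L\sqrt\ell$. So, by \eqref{eq:llt}, the two final transition probabilities differ from those started at $(s,z)$ by a factor $1+O(L^{-2})$. The total weight of the collisions is at least
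\[
\theta_e\sum_{0\le k\le L}\Big(\theta_e\sum_{1\le d\le\ell L^{-12}}\ \sum_{|x|\le L\sqrt d}p_d(x)^2\Big)^k=\theta_e\sum_{0\le k\le L}\Big(\hb_e\frac{\log\tau+O(\log L)}L\Big)^k\ge\Big(1-\frac{C\log L}L\Big)\theta_e(\tau).
\]
This proves \eqref{eq:ubar}.

Given $\cG$, the $Q_i$-law of the block has density $1+O(L^{-3})$ with respect to the free bridge. By \eqref{eq:density}, $Q_i(\mathcal B_i^c)\le1/L$. Using independence and $\rho_n^i\le C/n$, we get
\[
E_Q\bar u_e=\sum_{\tau<n\le\tau+\ell}\theta_e(n)\la\rho_n^i,\rho_n^j\ra+O\Big(\frac\ell{L^2\tau}\Big),\qquad E_Q\big[\bar u_e\,\big|\,(S^k)_{k\ne j}\big]\le\frac{C\ell}{L\tau}.
\]
For distinct pairs $e,f$, some index of $e$ is not in $f$, so $E_Q\bar u_e\bar u_f\le C(\ell/L\tau)^2$. With \eqref{eq:ubar} and $h^2\ell/\tau\le C/L$, this yields
\[
E_Q\Big(\sum_e\bar u_e\Big)^2\le\frac{Ch^2\log L}{L^2}\,\frac\ell\tau .
\]
Now use \eqref{eq:ubar} and $\log(1+x)\ge x-x^2/2$ in \eqref{eq:blocks}. The times outside the blocks contribute $O(h^2\log L/L)$ to the sum in the statement.
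\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:fine}}
Take $U^i_n=\Theta_i(n)p_n$, for which $A=Ca$. Expand $\rho^i_n$ around $p_n$ and use $E_{Q_i}F_i-H(Q_i)=\log\sE e^{F_i}$. Proposition \ref{prop:lower} becomes
\begin{equation}\label{eq:low}
\log\cM\ge\sum_n\sum_{i<j}\theta_{ij}(n)\big(p_{2n}(0)+\la\rho^i_n-p_n,\rho^j_n-p_n\ra\big)+\sum_i\log\sE e^{F_i-\sE F_i}-C\frac{h^2\log L}L .
\end{equation}

Consider any law $Q'$ of one walk whose $n$-th step has conditional probabilities $\frac14(1+O(an^{-1/2}))$. Then $H(Q')\le Ca^2L$. By Lemma \ref{lem:split} with $h=1$, \eqref{eq:CK} and Lemma \ref{lem:K}(i), its marginals satisfy
\begin{equation}\label{eq:hell}
\sum_n\frac1n\big\|\sqrt{\rho_n}-\sqrt{p_n}\big\|^2\le Ca^2L .
\end{equation}
The laws $Q_i$ are of this kind, by the translation argument above. As $\rho_n^i+p_n\le C/n$, we get $\sum_n\|\rho^i_n-p_n\|^2\le Ca^2L$. So the inner products in \eqref{eq:low} contribute $O(ah^3/L)$.

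Write $F_i-\sE F_i=\sum_nD_n$ as a sum of martingale differences. Then $D_n$ is a function of $(S_{n-1},S_n)$, and $|D_n|\le Can^{-1/2}$. Let $Q'$ have density $\prod(1+D_n)$, and put $\Sigma:=\sum_nE_{Q'}\sE[D_n^2\,|\,S_{n-1}]$. Then $E_{Q'}(F_i-\sE F_i)=\Sigma$ and $H(Q')\le(\frac12+Ca)\Sigma$. By \eqref{eq:hell} and Cauchy--Schwarz, $\Sigma=\Var F_i+O(a^3L)$. The entropy inequality gives
\[
\log\sE e^{F_i-\sE F_i}\ge\tfrac12\Var F_i-Ca^3L .
\]

For $n\le n'$ put $r=\sqrt{n/n'}$. The Lipschitz bound on $p_{n'}$ shows that $nn'\Cov(p_n(S_n),p_{n'}(S_{n'}))=O(r)$. By \eqref{eq:llt} and the central limit theorem, this quantity converges to the covariance in \eqref{eq:gauss} as $n\to\infty$, uniformly for $r$ bounded away from $0$. Summing over $n'$, with $dn'/n'=-2\,dr/r$, we find
\[
\tfrac12\Var F_i=\log\frac43\sum_n\frac{\Theta_i(n)^2}{\pi^2n}+o(a^2L).
\]
Together with \eqref{eq:sums} and \eqref{eq:low}, this completes the proof of Theorem \ref{thm:fine}. \qed

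\subsection{Proof of the lower bound in Theorem \ref{thm:mf}}
We show that for every $\alpha>0$ and $\hb\in(0,1)$,
\begin{equation}\label{eq:lowmf}
\liminf_{N\to\infty}\frac{\log\cM}{hL}\ge\int_0^1\Lambda(\alpha\hb(u))\,du\in[0,\infty].
\end{equation}
Let $f_u\in C_c^\infty(\mathbb R^2)$ be piecewise constant in $u\in[0,1]$, and take $U^i_n=U_n:=\frac1nf_{\log n/L}(\cdot/\sqrt n)$ on sites of the parity of $n$. Then $\|U_n\|^2=\frac{1+o(1)}{2n}\int f_{\log n/L}^2$. With $\Theta=\Theta_i(n)$ we have $\frac\Theta2\|\rho_n\|^2\ge\la\rho_n,U_n\ra-\|U_n\|^2/(2\Theta)$. So Proposition \ref{prop:lower} gives
\begin{equation}\label{eq:dual}
\frac{\log\cM}{hL}\ge\frac1L\log\sE e^{F_1}-\int_0^1\frac{\|f_u\|_2^2}{4\pi\alpha\hb(u)}\,du-o(1).
\end{equation}

In logarithmic time, $S_n/\sqrt n$ converges to the Ornstein--Uhlenbeck process $Z$ with generator $\frac14\Delta-\frac12z\cdot\nabla$. Conjugation by $e^{-|z|^2/2}$ turns its Dirichlet form into $\cK$. So the generator plus $f$ has principal eigenvalue $\lambda(f):=\sup_{\|\varphi\|_2=1}\{\int f\varphi^2-\cK(\varphi)\}$. This eigenvalue is isolated and has a continuous positive eigenfunction. Hence, for $T\ge1$,
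\[
\inf_{|z|\le1}E_z\big[e^{\int_0^Tf(Z_s)ds};\,|Z_T|<1\big]\ge c_f\,e^{\lambda(f)T}.
\]
Fix a large integer $k$, require $|S_n|\le\sqrt n$ at the times $n=k^j$, and apply Donsker's theorem between these times. Letting $N\to\infty$ and then $k\to\infty$ gives $\liminf L^{-1}\log\sE e^{F_1}\ge\int_0^1\lambda(f_u)\,du$.

On an interval of constancy with left endpoint $u_0$, take $f_u=2\pi g\varphi^2$, where $g=\alpha\hb(u_0)$ and $\varphi\in C_c^\infty$ is normalised. The integrand obtained in \eqref{eq:dual} is then at least $\pi g\int\varphi^4-\cK(\varphi)$. Optimising over $\varphi$ and refining the partition proves \eqref{eq:lowmf}, and with it Theorem \ref{thm:mf}. \qed

\section{Collapse}\label{sec:col}

\begin{proof}[Proof of Theorem \ref{thm:col}]
Let $M_m:=\sE\exp\sum_{n=1}^mV(\mathbf S_n)$ with $m=\lfloor N^u\rfloor$ and $0<u<1$. This is the same problem with length $m$ and parameters tending to $u\hb$ and $\alpha/u$. By monotonicity in the coupling, the preceding results apply to it. Put $u_*:=1/\hb-\alpha/g_*$. Trivially $1\le\log\cM\le CNL$.

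Suppose $\alpha\hb<g_\circ$, so that $u_*>0$, and let $u<u_*$. Theorem \ref{thm:mf} gives $\log M_m\le CL^2$. By H\"older's inequality in the polymer representation, changing the starting points cannot increase $M_m$. The Markov property then gives $\log\cM\le CN^{1-u}L^2$.

Now let $\alpha$ be arbitrary and $u_*<u<1/\hb$. Then \eqref{eq:lowmf} gives $L^{-2}\log M_m\to\infty$. Let $\mathsf T:=e^{V/2}P^{\otimes h}e^{V/2}$, which is symmetric. Since $V$ is maximal at $0$, we have $M_m\le\sum_{\mathbf x}\mathsf T^m(0,\mathbf x)$. By Cauchy--Schwarz,
\[
\mathsf T^{2m}(0,0)=\sum_{\mathbf x}\mathsf T^m(0,\mathbf x)^2\ge M_m^2\,(m+1)^{-2h}\ge e .
\]
Forcing all walks to return to $0$ every $2m$ steps gives $\log\cM\ge\lfloor N/2m\rfloor$. Optimising over $u$ settles the cases $\alpha\hb<g_\circ$ and $\alpha\hb\ge g_*$. It also gives $\log\cM\ge N^c$ whenever $u_*<1$.

In the remaining case $g_\circ<\alpha\hb<g_*$, there is a step law with $\cC(\varpi)<\pi\alpha\hb\|\psi\|_4^4$. Let the walks independently reach the law $\rho$ in a bounded time, and then alternate steps according to $\varpi$ and to its reversal. This law $Q$ has $H(Q)=hN(\cC(\varpi)+o(1))$ and $\cV(Q)=hN(\pi\alpha\hb\|\psi\|_4^4+o(1))$. Hence $\log\cM\ge chN$.
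\end{proof}

\appendix
\section{Auxiliary results for the upper bounds}

\begin{proof}[Proof of Lemma \ref{lem:K}]
In the coordinates $(x_1+x_2,x_1-x_2)$ the walk is a pair of independent $\pm1$ walks.

(i) By the definition of $\sk_n$,
\begin{equation}\label{eq:form}
K_n[\omega F]=\tfrac12\sE\big(F(S_n)-F(S_{n-1})\big)^2 ,
\end{equation}
so $K_n\omega=0$. Functions of $S_n$ have an orthogonal basis $e_{k_1}\otimes e_{k_2}$, where $e_k$ is the elementary symmetric polynomial of degree $k$ in the $n$ signs of one coordinate. Conditioning on $S_{n-1}$ gives the same polynomial in $n-1$ signs, and so multiplies the squared norm by $(1-k_1/n)(1-k_2/n)$. The eigenvalues of $\sk_n$ are the square roots of these numbers, with both signs. Thus the gap of $K_n$ is $1-\sqrt{1-1/n}\ge\frac1{2n}$.

(ii) The entry of $\sk_n$ for a step $\xi$ ending at $x'$ is the product over both coordinates of $\frac12\sqrt{1+\xi x'/n}$. Hence $\sk_n\le2P$ entrywise. In one coordinate, the two-step entries on the diagonal are $\frac12$ or $\frac12(1+\frac1n)$. Off the diagonal they are at most $\frac14(1+\frac1n)$, by the arithmetic--geometric mean inequality. So $\sk_n^2\le(1+\frac1n)^2P^2$ entrywise. For $\sk\in\{\sk_n,P\}$,
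\[
R=\frac1{1+m}\sum_{j\ge0}\Big(\frac m{1+m}\Big)^j\sk^j,\qquad R^2=\frac1{(1+m)^2}\sum_{j\ge0}(j+1)\Big(\frac m{1+m}\Big)^j\sk^j .
\]
As $m\le n/4$, the entries of $(\frac m{1+m})^j\sk^j$ are at most $2e^{-3j/(4+4m)}p_j(x-x')$, and the factor $2$ can be dropped for even $j$. Only even $j$ contribute on the diagonal, so \eqref{eq:llt} gives the first bound. The Gaussian bound on $p_j$ gives the third, and also $mR(x,x')\le\frac{Cm}{1+m}\log(1+\frac{1+m}d)$. Concavity of the logarithm gives the second.

(iii) Write $f=\omega F$, $\mathcal E=K_n[f]$ and $G=p_n(S_n)$. Then
\[
\la w\omega^3,f\ra=\frac{1-t}2\sE\big[(p_{n-1}F)(S_{n-1})\big]+\frac t2\sE\big[(p_nF)(S_n)\big].
\]
By \eqref{eq:form}, (i) and $f\perp\omega$, we have $\sE F(S_n)^2\le4n\mathcal E$ and $|\sE F(S_n)|\le\sqrt{\mathcal E}$. Also $|G-p_{n-1}(S_{n-1})|\le Cn^{-3/2}$. Therefore
\[
\la w\omega^3,f\ra=\tfrac12\Cov(G,F(S_n))+O(\sqrt{\mathcal E}/n).
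\]
Let $F_d$ and $G_d$ be the components of $F(S_n)$ and $G$ of total degree $d=k_1+k_2$. Since $1-(1-k_1/n)(1-k_2/n)\ge d/(n+d)$,
\[
2\mathcal E\ge\sE\Var\big(F(S_n)\,\big|\,S_{n-1}\big)\ge\sum_d\frac d{n+d}\,\sE F_d^2 .
\]
By Cauchy--Schwarz, $\Cov(G,F(S_n))^2\le2\mathcal E\sum_{d\ge1}(1+n/d)\,\sE G_d^2$. Here $\sum_d\sE G_d^2\le Cn^{-2}$, and
\[
\sum_{d\ge1}\frac{\sE G_d^2}d=\int_0^1\Cov\big(p_n(S_n),p_n(S^{(r)}_n)\big)\frac{dr}r,
\]
where each sign of $S^{(r)}$ has correlation $r$ with the corresponding sign of $S$. The covariance lies in $[0,Cr/n^2]$. By the central limit theorem, \eqref{eq:llt}, \eqref{eq:gauss} and dominated convergence, $n^2$ times the integral tends to $\frac1{2\pi^2}\log\frac43$. So $\Cov(G,F(S_n))^2\le(\log\frac43+o(1))\,\mathcal E/(\pi^2n)$, which proves (iii).
\end{proof}

\end{document}
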